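# Solitons of massive (1,1) sigma models on groups of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the massive (1,1)-supersymmetric sigma models with torsion whose target space is a compact group and whose superpotential is $\frac1n\mathrm{tr}\,k^n$. For $n=1$ and target space $SO(N)$, $U(N)$ or $Sp(N)$, we find all solitons in closed form, for every $N$ and every direction of the coupling $\kappa$, and decide which vacua they join. For generic $\kappa$ we compute the dimensions of all moduli spaces and the masses of the elementary solitons. For $SU(2)$ we classify the solitons for every $n$. For $n\ge5$ and small regular $\kappa$, we show that time-dependent solitons exist on every compact semisimple group.

## 1. Introduction

Solitons that saturate a Bogomol'nyi bound [1] are among the few non-perturbative objects of field theory that can be constructed exactly. In supersymmetric theories the bound is set by the central charges [2]. Two-dimensional sigma models with a potential have such solitons, including time-dependent ones that carry a Noether charge [3]. Without torsion their spatial profile follows a gradient flow, and exact multi-soliton solutions are known for many target spaces [4,5,6]. With torsion much less is known.

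The basic examples with torsion are the $G$-models of Papadopoulos and Townsend [7]. They depend on a compact group $G$, an element $\kappa$ of its Lie algebra and a positive integer $n$. Opfermann and Papadopoulos [8] solved the $SO(2)$ models and the $SU(2)$ models with $n=1,2$. For $SU(2)$ with $n>2$ they proposed a pattern of solitons, based on a linearisation and on numerical solutions for $n=3,4,5$. In higher rank they obtained time-dependent solitons by embedding $SU(2)$, with $\kappa$ along a root, and left the case of generic $\kappa$ open. We know of no later progress on these equations.

In this paper we obtain four results.

1. For $SU(2)$, we list all solitons for every $n$. This proves the pattern of solitons proposed in [8].
2. For $n=1$ and $G=SO(N)$, $U(N)$ or $Sp(N)$, we give the general solution and a necessary and sufficient condition for two vacua to be joined. The only assumption is that the operator norm $\|\kappa\|$ is less than one; for $\|\kappa\|>1$ there are no supersymmetric vacua. The two $SU(2)$ models solved in [8] correspond to $Sp(1)$ and $SO(3)$.
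3. For the same models with generic $\kappa$, we find the dimension of every moduli space and the masses of the elementary solitons. For $U(N)$ and $Sp(N)$ we also find the moduli metric of the latter, and we show that the Bogomol'nyi equations have multi-soliton solutions.
4. For $n\ge2$ and generic $\kappa$ on these groups, we find the end points and moduli space dimensions of all solitons that start at the vacuum nearest the identity. For $n\ge5$ and small regular $\kappa$, we prove that time-dependent solitons exist on every compact semisimple group.

For $n=1$ the key observation is that the spatial equation is a matrix Riccati equation. The linearisation of such equations on a Grassmannian is classical (see [9]), as is the description of the stable manifolds as Schubert cells [9,10]. The closest precedent is the work of Dynnikov and Veselov [11], who integrated the gradient flows of height functions on the same groups and computed their Morse indices. We shall see that the flow with torsion is conjugate to one of theirs.

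Section two fixes our conventions and section three treats $SU(2)$. Sections four, five and six deal with the $n=1$ models. Section seven concerns $n>1$ in higher rank, and section eight contains our conclusions.

## 2. The Bogomol'nyi equations

Let $G$ be a compact connected group of unitary $N\times N$ matrices over $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$, with Lie algebra $\mathfrak g$. We write $\mathrm{Tr}$ for the real part of the trace, halved if $\mathbb F=\mathbb R$, and use the metric $\langle A,B\rangle=\mathrm{Tr}\,A^\dagger B$. We regard $SU(2)$ as $Sp(1)$ and set the mass parameter to one. These conventions reproduce the masses of [8].

Let $S(k)$ be the orthogonal projection of $k^n$ on $\mathfrak g$. It commutes with every element of $G$ that commutes with $k$. For $SO(N)$, $U(N)$ and $Sp(N)$ it equals $\frac12(k^n-k^{-n})$. The superpotential and the potential are
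$$h=\tfrac1n\mathrm{Tr}\,k^n,\qquad V=|S-\kappa|^2 .\tag{2.1}$$
Up to $(x,t)\to(-x,-t)$, the Bogomol'nyi equations [7,8] state that $k(x,t)=e^{-\kappa t/2}k(x)e^{\kappa t/2}$, where
$$k'=kS-\tfrac12(\kappa k+k\kappa).\tag{2.2}$$
They imply $(\partial_x+\partial_t)k=(S-\kappa)k$ and $(\partial_x-\partial_t)k=k(S-\kappa)$. The mass $E$ and the central charge $Q$ are therefore given by
$$E=\tfrac12|Q|=\int\big(|\partial_tk|^2+|\partial_xk|^2\big)\,dx=\int V\,dx .\tag{2.3}$$
Since $h'=-\langle S,S-\kappa\rangle$, we also have
$$V=-h'+\mathrm{Tr}\,\kappa(S-\kappa).\tag{2.4}$$

The vacua are the solutions of $S=\kappa$. Equivalently, they are the fixed points of (2.2) that commute with $\kappa$. A *soliton* is a non-constant solution of (2.2) with finite energy. As $V'$ is bounded, all limit points of a soliton are vacua. Conversely, a solution that tends exponentially to vacua at both ends has finite energy.

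The *moduli space* of two vacua is the set of values $k(0)$ of the solutions that run from the first to the second. In contrast to [8], we include the parameters on which the mass depends.

Let $T$ be a maximal torus whose Lie algebra contains $\kappa$. Let $e^\xi\in T$ be a vacuum, and let $\zeta$ be a root vector, $[\xi,\zeta]=i\alpha(\xi)\zeta$, with $\alpha(\xi)\notin2\pi\mathbb Z$. For $\delta k=[\zeta,e^\xi]$, equation (2.2) linearises to $[\zeta',e^\xi]=\frac12\{[\zeta,\kappa],e^\xi\}$. Hence the perturbation grows at the rate
$$\lambda_\alpha=\tfrac12\,\alpha(\kappa)\cot\tfrac12\alpha(\xi).\tag{2.5}$$

## 3. The SU(2) models

Take the coupling to be $i\kappa$, with $\kappa=\sin\vartheta$ and $0<\vartheta<\pi/2$. Write
$$k=\cos\theta+\sin\theta\,\big(ic+\sqrt{1-c^2}\,e^{i\psi}j\big),\qquad 0\le\theta\le\pi,\quad |c|\le1 .$$
Then (2.2) becomes
$$\theta'=\sin n\theta-\kappa c,\qquad c'=-\kappa(1-c^2)\cot\theta,\qquad\psi'=0.\tag{3.1}$$
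The solutions in the circle $T$ are the static solitons of [8], whose masses are
$$E_\pm=\tfrac2n\big(\cos\vartheta+\kappa\vartheta\pm\tfrac\pi2\kappa\big).$$
All other solutions avoid $T$ and are time-dependent.

The *walls* $\theta=(l+\frac12)\pi/n$ cut the group into strips $B_0,\dots,B_n$, where $B_l$ contains $\theta=l\pi/n$. The vacua in $B_l$ are given by
$$c=\pm1,\qquad n\theta=l\pi+(-1)^lc\,\vartheta .$$
Their rates are $(-1)^ln\cos\vartheta$ along $T$ and $\kappa c\cot\theta$ normal to $T$. For $l\ne n/2$ we call them $v_l^\pm$, according to the sign of the normal rate. Both signs occur if $0<l<n$. The strip $B_0$ contains only $v_0^+$. The strip $B_n$ contains only $v_n^+$ if $n$ is even and only $v_n^-$ if $n$ is odd.

*Up to shifts of $x$ and $\psi$, the time-dependent solitons are exactly the following.*

*(a) One soliton from $v_l^+$ to $v_l^-$, for each $l$ with $0<l<n$ and $l\neq n/2$.*

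*(b) A one-parameter family from $v_l^+$ to $v_{l'}^-$, for each pair of adjacent strips with $l$ even, $l'$ odd and $l,l'\ne n/2$. The parameter is the value $c\in(-1,1)$ at which the wall is crossed.*

To show this, note that $\sin n\theta=\pm1$ on a wall, while $|\kappa c|<1$. A wall can therefore be crossed only from an even strip into an odd one, and no solution crosses more than one wall.

Next, $R=\sin\theta\sqrt{1-c^2}$ obeys $R'=R\cot\theta\,\sin n\theta$. The coefficient is continuous on the group and equals the normal rate at each vacuum. So a time-dependent soliton must start at a vacuum of positive normal rate and end at one of negative normal rate.

If $l=n/2$, both vacua of $B_l$ have normal rates of sign $(-1)^{l+1}$. A solution that meets this strip stays in it as $x\to+\infty$ if $l$ is odd, and as $x\to-\infty$ if $l$ is even. Thus no time-dependent soliton meets this strip.

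Now let a time-dependent solution stay in a strip with $l\ne n/2$ as $x\to+\infty$ or $x\to-\infty$. Its limit set is connected and invariant, so it avoids the walls. Inside the strip and away from $T$, the derivative $c'$ has a fixed non-zero sign. Hence $c$ converges. The limit set then lies in $T$, since otherwise it would contain an orbit outside $T$ with constant $c$. The only complete orbits in $T\cap B_l$ are the vacua. The solution therefore tends to a vacuum, and does so exponentially because no rate vanishes. This proves (b).

It remains to count the solutions that cross no wall. They run from $v_l^+$ to $v_l^-$, so $0<l<n$. For odd $l$, the point $v_l^+$ is a saddle on the invariant sphere $\psi\in\{0,\pi\}$. Its two outgoing separatrices are exchanged by $\psi\to\psi+\pi$, and they cannot leave $B_l$. For even $l$, the same argument applies to the incoming separatrices of $v_l^-$. This proves (a).

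We turn to the masses. The symmetries $k\to-k$ for even $n$, and $k(x)\to-k(-x)^{-1}$ for odd $n$, exchange the two hemispheres. So consider a soliton that stays in $\theta<\pi/2$. It is a graph $\theta(c)$ over $-1<c<1$. Put $F=-\frac1n\cos n\theta-\kappa c\theta$. From $V=\theta'^2+\kappa^2(1-c^2)$ we get $V=F'-\kappa(\tan\theta-\theta)c'$, and so
$$E=F\big|_{-\infty}^{+\infty}+\kappa\int_{-1}^1(\tan\theta-\theta)\,dc .\tag{3.2}$$
Let $\theta_l(c)$ and $e_l$ be the graph and the mass of the soliton (a) in $B_l$, and set $\theta_0=0$, $e_0=0$. The first term of (3.2) is $2\pi\kappa l/n$ for this soliton. For the family between $B_l$ and $B_{l+1}$, with $l+1<n/2$, it is
$$E_++2\pi\kappa l/n=E_-+2\pi\kappa(l+1)/n .$$
By the classification, the graphs of this family are disjoint and fill the region $\theta_l(c)<\theta<\theta_{l+1}(c)$. There $\tan\theta-\theta$ is bounded and increasing. We conclude that *the mass is strictly monotonic along the family and takes exactly the values*
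$$E_++e_l<E<E_-+e_{l+1}.\tag{3.3}$$

## 4. The n=1 models

Let $G$ be $SO(N)$, $U(N)$ or $Sp(N)$, and let $n=1$ and $\|\kappa\|<1$. In the real case we work in $O(N)$ and restrict to $SO(N)$ at the end. Equation (2.2) reads
$$k'=\tfrac12\big(k^2-1-\kappa k-k\kappa\big).\tag{4.1}$$
Define the positive matrix $\mu$ and the unitary matrix $w$ by
$$\mu=\sqrt{1+\kappa^2},\qquad w=\mu+\kappa .$$
They commute, and they satisfy $w+w^{-1}=2\mu$ and $1+\kappa w=\mu w$.

Call a subspace of $\mathbb F^N\oplus\mathbb F^N$ *null* if $p^\dagger\tilde q+q^\dagger\tilde p=0$ for any two of its vectors $(p,q)$ and $(\tilde p,\tilde q)$.

*The solutions of (4.1) correspond bijectively to the null $N$-planes $L$. If $L$ is spanned by the columns of $\binom{p_0}{q_0}$, the solution is*
$$k(x)=\big(w\,e^{-\mu x/2}p_0-\mu^{-1}e^{\mu x/2}q_0\big)\big(e^{-\mu x/2}p_0+\mu^{-1}w\,e^{\mu x/2}q_0\big)^{-1}.\tag{4.2}$$

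To verify this, set
$$y=p+\mu^{-1}wq,\qquad z=wp-\mu^{-1}q .\tag{4.3}$$
This map is invertible, because $w^{-1}y+z=2\mu p$ and $wy-z=2wq$. It also satisfies $|y|^2-|z|^2=4\,\mathrm{Re}\,p^\dagger q$. Hence the null $N$-planes are precisely the graphs $z=ky$ of unitary matrices $k$. In particular, the inverse in (4.2) always exists.

The linear flow generated by $\Lambda=\frac12\mathrm{diag}(-\mu,\mu)$ on the vectors $(p,q)$ maps null planes to null planes. In the variables (4.3) it reads
$$y'=\tfrac12(\kappa y-z),\qquad z'=-\tfrac12(y+\kappa z).$$
Substituting $z=ky$ gives (4.1), which proves the statement.

To find the asymptotic values, we describe $L$ in another way. Let $U$ be its projection on the second factor. Define
$$\omega(q,\tilde q)=p^\dagger\tilde q\qquad\text{for }(p,q)\in L,\ \tilde q\in U .$$
As $L$ is maximal null, $(p,0)\in L$ if and only if $p\perp U$. So $\omega$ is a well-defined skew-hermitian form on $U$, with kernel $U_0=\{q:(0,q)\in L\}$. Conversely, any subspace $U$ with any skew-hermitian form $\omega$ defines a null $N$-plane by the same formula.

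Let $H_1,H_2,\dots$ be the eigenspaces of $\mu$, in order of increasing eigenvalue. We call $a$ the *level* of $H_a$. For a subspace $U$, let $U^{\rm top}$ be the span of the highest non-zero components of its vectors, and $U^{\rm bot}$ the span of the lowest. Choosing an echelon basis shows that $e^{\mu x/2}U$ tends exponentially to $U^{\rm top}$ as $x\to+\infty$ and to $U^{\rm bot}$ as $x\to-\infty$.

The same holds for $e^{\Lambda x}L$, where every $q$ component lies above every $p$ component. Since the limits are again null, they are $W_\pm^\perp\oplus W_\pm$, with
$$W_+=U^{\rm top},\qquad W_-=U_0^{\rm bot}.\tag{4.4}$$
The map (4.3) commutes with $e^{\kappa t}$. The fixed point $W^\perp\oplus W$ therefore commutes with $\kappa$, and is a vacuum, exactly when $\kappa W\subset W$. This gives the following description.

*The vacua are labelled by the $\kappa$-invariant subspaces $W$, of even dimension in the case of $SO(N)$. The vacuum equals $\kappa-\mu$ on $W$ and $\kappa+\mu$ on $W^\perp$. The solution $(U,\omega)$ has finite energy if and only if both subspaces (4.4) are $\kappa$-invariant, and it then runs from $W_-$ to $W_+$.*

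We can now decide which vacua are joined. Given two vacua $W_\pm$, put
$$m_a^\pm=\dim(W_\pm\cap H_a)-\dim(W_-\cap W_+\cap H_a).$$
*There is a solution from $W_-$ to $W_+$ if and only if*
$$\sum_{b\ge a}m_b^-\le\sum_{b>a}m_b^+\qquad\text{for every }a.\tag{4.5}$$

To see that this is necessary, consider the subspaces $U_0\cap H_{\ge a}$ and $U\cap H_{\le a}$ of $U$. The first has dimension $\dim(W_-\cap H_{\ge a})$. The second has codimension $\dim(W_+\cap H_{>a})$. Their intersection is $U_0\cap H_a$, which lies in $W_-\cap W_+\cap H_a$. Counting dimensions gives (4.5).

For the converse, extend a basis of each $W_-\cap W_+\cap H_a$ to a basis of $W_-\cap H_a$ by vectors $u$, and to a basis of $W_+\cap H_a$ by vectors $f$. Number all the $u$'s, and all the $f$'s, in order of decreasing level. By (4.5), each $u_\nu$ has a partner $f_\nu$ of strictly higher level.

Let $U_0$ be spanned by $W_-\cap W_+$ and the vectors $u_\nu+f_\nu$. Let $U$ be spanned by $U_0$ and the remaining $f$'s. Then (4.4) holds. Finally, $U/U_0$ carries a non-degenerate skew-hermitian form, because its dimension is even in the real case. Its pull-back to $U$ is the required $\omega$.

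## 5. The n=1 models with generic coupling

Let $r$ be the rank of $G$. We call $\kappa$ *generic* if it is conjugate to
$$\mathrm{diag}(\kappa_1J,\dots,\kappa_rJ),\qquad 1>|\kappa_1|>\dots>|\kappa_r|>0 .\tag{5.1}$$
Here $J=i$ for $U(r)$ and $Sp(r)$, and $J$ is the $2\times2$ rotation generator for $SO(N)$. For $SO(2r+1)$ a final zero is appended. We write $\kappa_a=\sin\vartheta_a$ and $\mu_a=\cos\vartheta_a>0$.

The eigenspaces $H_a$ are now the blocks of (5.1). There are $2^r$ vacua $W_I=\bigoplus_{a\in I}H_a$, one for each subset $I\subset\{1,\dots,r\}$. Put
$$\ell(I)=\sum_{a\in I}\ell_a,\qquad\ell_a=\begin{cases}2a-1&\text{for }U(r),\\ 4a-1&\text{for }Sp(r),\\ 4a-3&\text{for }SO(2r),\ SO(2r+1).\end{cases}$$

*The moduli space of solutions from $I$ to $K$ is non-empty if and only if*
$$|I\cap\{a,\dots,r\}|\le|K\cap\{a,\dots,r\}|\qquad\text{for every }a.\tag{5.2}$$
*It is then a smooth manifold of dimension $\ell(K)-\ell(I)$.*

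The first part is a restatement of (4.5). Indeed, (4.5) at level $a$ implies (5.2) at level $a$. Conversely, it coincides with (5.2) at level $a+1$ if $a\in K\setminus I$, and at level $a$ otherwise.

For the dimension, let $d=\dim_{\mathbb R}\mathbb F$, and let $W_K$ be spanned by the coordinate vectors numbered $\nu_1<\dots<\nu_\sigma$. The subspaces with $U^{\rm top}=W_K$ are the graphs of the maps $W_K\to W_K^\perp$ that strictly lower the level. Such a map has $\sum_b(\nu_b-b)$ free entries. The form $\omega$ has $\frac12d\sigma(\sigma+1)-\sigma$ real parameters. The solutions that end at $K$ thus form a cell of dimension
$$\sum_b(d\nu_b-1)=\ell(K).$$
The exchange $p\leftrightarrow q$ reverses the flow and replaces $W$ by $W^\perp$. Since $\sum_{\nu=1}^N(d\nu-1)=\dim G$, the solutions that start at $I$ form a cell of codimension $\ell(I)$.

These cells meet transversally, by the usual argument [10]. The isometry group of the form $p^\dagger\tilde q+q^\dagger\tilde p$ acts transitively on null $N$-planes. Its Lie algebra contains $\Lambda$, and so is the sum of the subalgebras on which $\mathrm{ad}\,\Lambda\le0$ and $\mathrm{ad}\,\Lambda\ge0$. Each vacuum plane is a sum of eigenspaces of $\Lambda$. Hence the first subalgebra is tangent to the first cell and the second to the second. This completes the proof.

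We note three consequences.

- For $U(r)$ and $Sp(r)$, every $\mu$-invariant subspace is $\kappa$-invariant. So every non-constant solution is a soliton.
- For $SO(2r)$, the solitons from $\emptyset$ to $\{1,\dots,r\}$ are those with $p_0$ and $q_0$ invertible. They fill a dense open subset of the group.
- For $SO(2r+1)$, finite energy forces $U\subset\mathbb R^{2r}$, so all solitons lie in $SO(2r)$. The $SU(2)$ $n=2$ equation covers the $SO(3)$ $n=1$ equation, after a rescaling of $x$. Thus $r=1$ recovers the result of [8] that this model has only static solitons.

The same plane $L$ also defines the unitary matrix $g$ that maps $p+q$ to $p-q$. It obeys $g'=\frac12(g\mu g-\mu)$, which is the downward gradient flow of $\mathrm{Tr}\,\mu g$. For $U(r)$ and $Sp(r)$ this function is Morse [11], and by the transversality above the flow is Morse–Smale.

For such a flow on a closed manifold, every broken trajectory is a limit of unbroken ones [12]. Therefore *for $U(r)$ and $Sp(r)$, any chain of solitons $I_0\to I_1\to\dots\to I_l$ is the limit at large separation of exact solutions (4.2) from $I_0$ to $I_l$.*

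Call a step *elementary* if it adds the element $1$ to $I$, or replaces some $a\in I$ by $a+1\notin I$. Each such step raises $\sum_{a\in I}a$ by one. Passing from $\emptyset$ to $\{1,\dots,r\}$ in this way gives BPS multi-solitons with $r(r+1)/2$ constituents.

## 6. The elementary solitons

Suppose that the two limits of $L$ have the same dimension above some threshold in the spectrum of $\Lambda$. By counting dimensions, $L$ is then the direct sum of its parts above and below that threshold. It follows that an elementary soliton is constant outside the blocks named in its step.

The step that adds $1$ thus gives the rank one solitons of [8]. The other steps have $\omega=0$, with $U$ the graph of an invertible map $H_a\to H_{a+1}$ in the two blocks concerned. We treat these *exchange solitons* for any pair $a<b$ and suppress the other blocks.

Put $\delta=\mu_b-\mu_a$, $s=e^{\delta(x-x_0)}$ and $w_a=\mu_a+\kappa_aJ$. The subspace $e^{\mu x/2}U$ is spanned by
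$$M=\begin{pmatrix}\sqrt{\mu_a}\\ \sqrt{\mu_bs}\,Z\end{pmatrix}.$$
Here $Z$ is a unit complex number, a unit quaternion, or a real $2\times2$ matrix of determinant $\pm1$. From $z=wy-2wq$ and $M^\dagger p=0$ we find
$$k=w-2wM\,(w_a+sZ^\dagger w_bZ)^{-1}M^\dagger .\tag{6.1}$$
The diagonal blocks are
$$k_{aa}=w_a-2\mu_a(1+sG_a)^{-1},\qquad k_{bb}=w_b-2\mu_b+2\mu_b(1+sG_b)^{-1},\tag{6.2}$$
where $G_a=Z^\dagger w_bZw_a^{-1}$ and $G_b=w_bZw_a^{-1}Z^\dagger$.

Define $\rho=\mathrm{Tr}\,Z^\dagger Z$ and $\eta=-\mathrm{Tr}\,Z^\dagger JZJ$. Their ranges are as follows.

| $G$ | $\rho$ | $\eta$ |
|---|---|---|
| $U(r)$ | $1$ | $1$ |
| $Sp(r)$ | $1$ | $[-1,1]$ |
| $SO(N)$ | $[1,\infty)$ | $\pm1$ |

Both $G_a$ and $G_b$ have unit norm, or unit determinant in the real case. Their traces are
$$\mathrm{Tr}\,G_a=\mathrm{Tr}\,G_b=\gamma\equiv\rho\mu_a\mu_b+\eta\kappa_a\kappa_b>-1,$$
$$\mathrm{Tr}\,JG_a=\rho\mu_b\kappa_a-\eta\mu_a\kappa_b,\qquad\mathrm{Tr}\,JG_b=\eta\mu_b\kappa_a-\rho\mu_a\kappa_b .$$
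Hence $G_a+G_a^{-1}=2\gamma$, and
$$(1+sG_a)^{-1}=\frac{1+sG_a^{-1}}{2s\Delta},\qquad\Delta=\cosh\delta(x-x_0)+\gamma .$$
The same holds for $G_b$. Inserting (6.2) in (2.4) gives $V=-h'+\beta/\Delta$, with
$$\beta=\rho\mu_a\mu_b(\kappa_a^2+\kappa_b^2)-\eta\kappa_a\kappa_b(\mu_a^2+\mu_b^2)=\gamma(\kappa_a^2+\kappa_b^2)-2\eta\kappa_a\kappa_b .$$
Write $\gamma=\cos\Theta$, with $\Theta$ imaginary if $\gamma>1$. We shall use
$$A_1\equiv\int\frac{dx}\Delta=\frac{2\Theta}{\delta\sin\Theta},\qquad A_2\equiv\int\frac{dx}{\Delta^2}=\frac{2(1-\Theta\cot\Theta)}{\delta\sin^2\Theta}.$$
Since $h$ drops by $2\delta$, the mass is
$$E=2\delta+\beta A_1 .\tag{6.3}$$
For $\rho=1$ we have $\beta=2\mu_a\mu_b(1-\gamma)-\gamma\delta^2$, and so
$$E(\Theta)=2\delta\,(1-\Theta\cot\Theta)+\frac{4\mu_a\mu_b}{\delta}\,\Theta\tan\frac\Theta2 .\tag{6.4}$$
This is an increasing function on $(0,\pi)$. The mass spectra of the exchange solitons follow.

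- For $U(r)$ there is the single mass $E(|\vartheta_a-\vartheta_b|)$.
- For $Sp(r)$ the masses fill the closed interval with end points $E(|\vartheta_a\mp\vartheta_b|)$.
- For $SO(N)$ the masses with given $\eta$ fill the half-line $[E(|\vartheta_a-\eta\vartheta_b|),\infty)$. This is because $\beta/\Delta$ increases with $\gamma$ at each $x$, and $\beta A_1$ grows like $\log\gamma$.

As a check, the limit $\mu_a\to0$ of (6.4) is $2\mu_b(1-\Theta\cot\Theta)$, which is the $SU(2)$ $n=1$ mass of [8].

We next compute the metric $ds^2=\frac12\int|dk|^2dx$ at fixed mass, as in [8], for $U(r)$ and $Sp(r)$. Write $Z=Z_++Z_-j$, with $Z_\pm=\sqrt{(1\pm\eta)/2}\;e^{i\psi_\pm}$. Shifts of $\psi_\pm$ are conjugations by $T$. From (6.1),
$$k_{ab}=-2\sqrt{\mu_a\mu_bs}\;w_a(Zw_a+sw_bZ)^{-1},\qquad k_{ba}=-2\sqrt{\mu_a\mu_bs}\;w_b(w_aZ^{-1}+sZ^{-1}w_b)^{-1}.$$
In both entries the complex part rotates with $\psi_+$ and the $j$ part with $\psi_-$. Their squared moduli are
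$$\mu_a\mu_b(1\pm\eta)\big[\Delta+(\pm1-\eta)\kappa_a\kappa_b\big]\Delta^{-2}.$$
The $j$ parts of $k_{aa}$ and $k_{bb}$ rotate with $\psi_--\psi_+$ and $\psi_-+\psi_+$. Their squared moduli are $(1-\eta^2)\Delta^{-2}$ times $\mu_a^2\kappa_b^2$ and $\mu_b^2\kappa_a^2$ respectively. Adding these terms, the angular part of $\int|dk|^2dx$ is
$$\begin{aligned}\mathcal G(d\psi)={}&2\mu_a\mu_bA_1\big[(1+\eta)\,d\psi_+^2+(1-\eta)\,d\psi_-^2\big]\\&+(1-\eta^2)A_2\big[\sin(\vartheta_a+\vartheta_b)\,d\psi_++\sin(\vartheta_a-\vartheta_b)\,d\psi_-\big]^2 .\end{aligned}$$

For a generator $\zeta$ of $T$, the mixed term is
$$\langle k',[\zeta,k]\rangle=\tfrac12\langle k^{-1}\kappa k-k\kappa k^{-1},\zeta\rangle .$$
It vanishes because corresponding parts of $k_{ab}$ and $k_{ba}$ have equal moduli. The angles advance in time at the rates $\Omega_\pm=\frac12(\pm\kappa_a-\kappa_b)$, so (2.3) gives $\int|k'|^2dx=E-\mathcal G(\Omega)$. The metric is therefore
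$$ds^2=\tfrac12\big[E-\mathcal G(\Omega)\big]\,dx_0^2+\tfrac12\,\mathcal G(d\psi).\tag{6.5}$$

## 7. The G-models with n>1

For any $G$, $n$ and $\kappa$, the flow has a gradient form on the region
$$D=\{\xi\in\mathfrak g:\|\mathrm{ad}\,\xi\|<\pi\}.$$
Put $k=e^\xi$. Since $[\xi,S]=0$, equation (2.2) reads $k^{-1}k'=\frac12(1+e^{-\mathrm{ad}\,\xi})(S-\kappa)$. The formula for the derivative of the exponential map turns this into
$$\xi'=\frac{\mathrm{ad}\,\xi}2\coth\frac{\mathrm{ad}\,\xi}2\;\nabla F,\qquad F=-h(e^\xi)-\langle\kappa,\xi\rangle,\qquad\nabla F=S-\kappa .\tag{7.1}$$
The operator in front is symmetric. Its eigenvalues are $1$ and $\frac12\alpha(\xi)\cot\frac12\alpha(\xi)$, which are positive on $D$. On a compact subset of $D$ we thus have $F'\ge\epsilon V$ for some $\epsilon>0$, and $F$ is bounded. Hence *every solution that stays in a compact subset of $D$ has finite energy.*

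We apply this first to $SO(N)$, $U(N)$ and $Sp(N)$, with $n\ge2$ and $\kappa$ as in (5.1). The vacua lie in $T$, and their angles satisfy $\sin n\theta_a=\kappa_a$. No root takes a value in $\pi\mathbb Z$ at a vacuum, since that would force $|\kappa_a|=|\kappa_b|$ or $|\kappa_a|\in\{0,1\}$. So none of the rates $n\cos n\theta_a$ and (2.5) vanishes. Let $k_0$ be the vacuum with $n\theta_a=\vartheta_a$.

*The solitons that start at $k_0$ end at precisely the $3^r-1$ other vacua with*
$$n\theta_a\in\{\vartheta_a,\ \pi-\vartheta_a,\ -\pi-\vartheta_a\}.\tag{7.2}$$
*The moduli space for such a vacuum is a manifold of dimension*
$$\#\{a:n\theta_a\ne\vartheta_a\}+2\,\#\{\alpha>0:\lambda_\alpha<0\}.\tag{7.3}$$
*For $n\ge3$ every solution that leaves $k_0$ is a soliton, and these solitons fill an open subset of $G$.*

To show this, regard $k(x)$ as a complex unitary matrix. It is analytic in $x$, so its eigenvalues $e^{i\theta}$ and unit eigenvectors $v$ can be chosen analytic [13]. Equation (2.2) gives $\theta'=\sin n\theta+iv^\dagger\kappa v$, and hence
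$$|\theta'-\sin n\theta|\le\|\kappa\| .$$
Choose $\vartheta_*$ with $\arcsin\|\kappa\|<\vartheta_*<\pi/2$. At $n\theta=\pm(\pi+\vartheta_*)$ the velocity points inwards. Along a solution that leaves $k_0$, all eigenangles therefore obey $|n\theta|\le\pi+\vartheta_*$. This restricts the final vacuum to (7.2). Each vacuum (7.2) is reached, because on $T$ the flow splits into $r$ copies of the $SO(2)$ equation.

At $k_0$ the numbers $\alpha(\kappa)$ and $\alpha(\xi)$ have the same sign, and $|\alpha(\xi)|<\pi$. All rates are then positive, so the unstable manifold of $k_0$ is open. Each moduli space is thus a non-empty open subset of the stable manifold of the final vacuum, whose dimension is (7.3). Finally, for $n\ge3$ the bound on the eigenangles keeps $\log k$ in a compact subset of $D$. This completes the proof.

Now let $G$ be any compact connected semisimple matrix group. Let $\xi_0\in D$ be non-zero with $e^{n\xi_0}=1$, and let $C$ be the conjugacy class of $e^{\xi_0}$.

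*For all sufficiently small regular $\kappa$, the flow has an invariant manifold diffeomorphic to $C$, which consists of finitely many vacua and of time-dependent solitons.*

To see this, set $\kappa=0$, so that (2.2) is the downward gradient flow of $h$. The points of $C$ are maxima of $h$. The directions normal to $C$ at $e^{\xi_0}$ are the $\zeta\in\mathfrak g$ that commute with $e^{\xi_0}$, and along them
$$h(e^{\xi_0}e^\zeta)=h(1)-\tfrac n2|\zeta|^2+\dots$$
So $C$ is normally hyperbolic. By Fenichel's theorem [14], a compact normally hyperbolic invariant manifold persists under $C^1$-small perturbations of the flow, as a nearby invariant manifold diffeomorphic to it. Call the perturbed manifold $C_\kappa$.

The exponential map is a diffeomorphism from $D$ onto an open set containing $C$. For small $\kappa$, therefore, every solution in $C_\kappa$ has finite energy. As $\kappa$ is regular, the vacua and the static solutions lie in $T$. The set $C_\kappa\cap T$ is close to the finite set $C\cap T$, whose points are non-degenerate sources of the unperturbed flow on $T$. Near each of them, the only complete orbit of the perturbed flow on $T$ is a single fixed point. This proves the statement.

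A suitable $\xi_0$ exists whenever $n\ge5$. Let $\alpha_0$ be the highest root of a simple factor and take $\xi_0=2\pi\alpha_0^\vee/n$. Then $e^{n\xi_0}=1$, and $|\alpha(\xi_0)|\le4\pi/n<\pi$ for every root $\alpha$. This covers $SU(N)$ and the exceptional groups.

## 8. Concluding remarks and summary

Several questions remain open. Our results for $SU(N)$ with $N\ge3$, for the exceptional groups, and for $n\ge2$ in higher rank are not complete classifications. We have not treated the degenerate case $\|\kappa\|=1$. The mass of a general composite $n=1$ soliton is known only as the integral (2.3) of the explicit solution (4.2). The range (3.3) does not cover the one $SU(2)$ family that crosses $\theta=\pi/2$ when $n$ is odd. All our statements are classical.

To summarise, the $n=1$ models on $SO(N)$, $U(N)$ and $Sp(N)$ are solved by (4.2) for every direction of $\kappa$, and (4.5) determines which of their vacua are joined. For generic $\kappa$ their moduli spaces are smooth and have dimension $\ell(K)-\ell(I)$. Besides the rank one solitons, their elementary solitons are the exchange solitons (6.1), with mass (6.3). The solitons of the $SU(2)$ models are classified for all $n$. For $n>1$ in higher rank, the gradient form (7.1) yields time-dependent solitons without requiring $\kappa$ to lie along a root.
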